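\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\si}{\mathbb{S}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\partial}
\newcommand{\Al}{\mathscr{A}}
\newcommand{\Ke}{\mathscr{K}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}

\title{\bf Sets and measures carrying a Cauchy formula\\ for slice monogenic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
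\begin{document}
\maketitle

\begin{abstract}
In this paper we determine the subsets of the boundary of an axially symmetric domain on which a Cauchy formula for slice monogenic functions can be written. A Borel set has this property exactly when the logarithm of the diameter of its intersections with the spheres $u+v\si$ is integrable. We prove a similar criterion for measures, with an explicit slice monogenic kernel. When the criterion for sets fails, not even one real component at one point is given by an integral over the set. Finally, on balls and their conformal images, we compute the best constants in the Cauchy estimates at the real points and construct a kernel which attains the best uniform constant.
\end{abstract}

\section{Introduction}

Slice monogenic (s-monogenic) functions were introduced by Colombo, Sabadini and Struppa in \cite{css}. They are the functions from a domain of $\rr^{n+1}$ to the Clifford algebra $\rr_n$ which are holomorphic on each plane $L_I=\rr+I\rr$, where $I$ runs over the sphere $\si$ of unit 1-vectors. The Cauchy formula of \cite[Theorem 3.1]{css} recovers such a function at a point $x$ of a ball from its values on a circle lying in the plane $L_I$ through $x$. Colombo and Sabadini \cite{cs1}, \cite{cs2} made the contour independent of $x$: on an axially symmetric domain $U$ one can integrate an s-monogenic kernel over $\pp U\cap L_I$, for any fixed $I$. Ghiloni and Perotti \cite{gp2} then showed that $L_I$ can be replaced by any larger linear subspace, and in particular by the whole space. In all these formulas the set of integration cuts each sphere $u+v\si$ of the boundary along a great subsphere. This leaves open which other sets can be used, and how large the kernel has to be.

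In this paper we answer the first question for every Borel subset of $\pp U$, when the planar section of $U$ is bounded by finitely many disjoint Jordan curves. We answer the second, at the real points, for closed subsets when this section is simply connected. For the unit ball $B$ the results read as follows. Given $E\subseteq\pp B$, let $E_\theta$ be the set of those $I\in\si$ for which $\cos\theta+I\sin\theta\in E$. Then $E$ carries a Cauchy formula with s-monogenic kernel if and only if
$$
\int_0^\pi\log\operatorname{diam}(E_\theta)\,d\theta>-\infty
$$
(Theorem \ref{sets}). If $E$ is closed and $\rho(\theta)$ is the circumradius of $E_\theta$, then the best constant in the estimate $|f(0)|\leq C\max_E|f|$ is
$$
C=\exp\Big(-\frac1{2\pi}\int_0^\pi\log\rho(\theta)\,d\theta\Big),
$$
in every dimension, and it is the norm of a Cauchy kernel carried by $E$ (Theorems \ref{estsup} and \ref{optimal}). We obtain corresponding results for arbitrary measures and all the $L^p$ norms. When the integral diverges the estimate gives way to an approximation theorem, which, unlike the Mergelyan type results of \cite{galsab}, does not ask $E$ to be starlike or axially symmetric. For multiply connected sections the criteria remain exact, but we find the best constants only up to a factor which does not depend on the set or the measure. At nonreal points we prove a bound which, among those depending only on $\rho$, is in general optimal only up to a factor $\sqrt2$.

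The model for these statements is Szeg\H{o}'s theorem \cite{szego}, with its extensions to matrix weights by Wiener and Masani \cite{wm} and by Helson and Lowdenslager \cite{hl}, and to multiply connected domains by Widom \cite{widom}. On the ball, the $L^2$ criterion for recovering all the components of $f(0)$ can also be derived from \cite{wm}, \cite{hl}, which compute the determinant of the relevant extremal matrix. To reach single components, other norms and exact constants we combine the classical duality argument with two inequalities for the scalar part of the symmetrization of $f$ (Lemma \ref{two}). The device of multiplying the kernel by a quotient of holomorphic functions comes from Carleman's formulas, see \cite{aiz}.

In the quaternionic setting, Gauntlett and Kimsey \cite{gk} have recently proved a Szeg\H{o}--Verblunsky theorem for the polynomials orthogonal with respect to q-positive measures. Local integral formulas without axial symmetry are studied in \cite{gs}, \cite{perotti}, \cite{alt}. They follow a different direction from ours, and Example \ref{nonsym} shows that our criterion does need the symmetry of $U$, although it needs none of $E$.

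\section{Slice monogenic functions and boundary measures}

Let $n\geq2$ and let $\rr_n$ be generated by $e_1,\ldots,e_n$ with $e_je_l+e_le_j=-2\delta_{jl}$. We identify $\rr^{n+1}$ with the span of $1,e_1,\ldots,e_n$, and write $x=x_0+\underline x$, $\bar x=x_0-\underline x$. We give $\rr_n$ the positive definite scalar product for which the usual basis $e_A$ is orthonormal. For 1-vectors $b,c$ and $a,a'\in\rr_n$ one has
\begin{equation}\label{skew}
\langle ba,a'\rangle=-\langle a,ba'\rangle,\qquad
\langle ba,ca\rangle=\langle b,c\rangle|a|^2,
\end{equation}
so that $|xa|=|x||a|$ for $x\in\rr^{n+1}$. If $z=u+iv\in\cc$ and $I\in\si$ we put $z_I=u+Iv$. We also put $\pr(x)=x_0+i|\underline x|$.

The elements of $\cc_n=\rr_n\otimes\cc$ will be written $F=\alpha+i\beta$, with $\alpha=\re F$ and $\beta=\im F$ in $\rr_n$, and $\overline F=\alpha-i\beta$. We denote by $(\cdot,\cdot)$ the complex \emph{bilinear} extension of the scalar product, and set
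$$
|F|^2=|\alpha|^2+|\beta|^2,\qquad N(F)=(F,F)=|\alpha|^2-|\beta|^2+2i\langle\alpha,\beta\rangle .
$$
We call $F$ null if $N(F)=0$; in this case $|\re F|=|F|/\sqrt2$. Elements of $\cc_n$ are also regarded as matrices acting on $\cc_n\cong\cc^{2^n}$ by left multiplication, and $T$, $*$ denote transpose and adjoint. By (\ref{skew}), for a 1-vector $b$ the matrix $ib$ is Hermitian, $(ib)^T=-ib$, $(ib)^2=|b|^2$, and
\begin{equation}\label{form}
F^*(1-ib)F=|F|^2+2\langle\alpha,b\beta\rangle .
\end{equation}
For $b=I\in\si$ this equals $|\alpha+I\beta|^2$. Moreover, for $a\in\rr_n$,
\begin{equation}\label{null}
V=(1\pm iI)a\ \hbox{ is null,}\qquad V^*(1\mp ib)V=2|a|^2(1-\langle I,b\rangle).
\end{equation}

Throughout the paper $D\subset\cc$ is a bounded domain, symmetric with respect to $\rr$, whose boundary $\Gamma$ consists of finitely many pairwise disjoint Jordan curves. We denote by $D^+$ and $\Gamma^+$ their parts in the open upper half plane, and we set
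$$
U=\{z_I\ |\ z\in D,\ I\in\si\}.
$$
The unit disc gives the unit ball $B$.

\begin{definition}
A real differentiable function $f:U\to\rr_n$ is s-monogenic if $(\pp_u+I\pp_v)f(u+Iv)=0$ for all $I\in\si$. We denote by $\Al(U)$ the space of continuous functions on $\overline U$ which are s-monogenic in $U$.
\end{definition}

Following \cite{gp1}, a $\cc_n$-valued function $F=\alpha+i\beta$ on a symmetric subset of $\cc$ is a \emph{stem function} if $F(\bar z)=\overline{F(z)}$. It induces the \emph{slice function} $f(z_I)=\alpha(z)+I\beta(z)$. By the structure formula (see \cite{cs1}, \cite{gp1}), the s-monogenic functions on $U$ are exactly those induced by holomorphic stem functions on $D$. Since $\alpha,\beta$ are obtained linearly from $f(z_I)$ and $f(z_{-I})$, the function $f$ is continuous on $\overline U$ if and only if $F$ is continuous on $\overline D$. If $H$ is a complex valued stem function we write $H(z_I)=H(z)_I$; then $HF$ induces $H(x)f(x)$.

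Let $\omega_z$ be the harmonic measure of $D$ at $z$. For $t\in D\cap\rr$ it is symmetric, and $\omega_t^+=2\omega_t|_{\Gamma^+}$ is a probability measure. For the disc, $\omega_0^+=d\theta/\pi$. By Harnack's inequality, null sets and integrable functions do not depend on $t$. For the standard facts on Hardy spaces and harmonic measure we refer to \cite{duren}, \cite{fisher}.

\begin{remark}\label{conformal}{\rm
By Koebe's theorem \cite[Chapter 15]{conway} there is a conformal map $\tau$ of $D$ onto a \emph{circle domain} $D'$, that is, the unit disc with finitely many disjoint closed discs removed. It extends to a homeomorphism of the closures. Given $t\in D\cap\rr$, it is unique if we ask that the outer curve go to the unit circle, $\tau(t)=0$ and $\tau'(t)>0$. Uniqueness gives $\tau(\bar z)=\overline{\tau(z)}$, and then $\tau(D^+)=D'^+$. Thus $z_I\mapsto\tau(z)_I$ is a homeomorphism $\overline U\to\overline{U'}$ which preserves the units $I$, the s-monogenic functions and the harmonic measures. All the criteria and estimates below are invariant under this map, so in their proofs we may take $D$ to be a circle domain, and the unit disc if it is simply connected.}
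\end{remark}

We now measure how far a probability measure $\lambda$ on $\si$ is from a point mass. For 1-vectors $b$ with $|b|<1$ and for $1\leq p<\infty$ we set
$$
m(\lambda)=\int I\,d\lambda(I),\qquad \sigma(\lambda)=\sqrt{1-|m(\lambda)|^2},
$$
$$
\eta_b(I)=\frac{1-\langle I,b\rangle}{\sqrt{1-|b|^2}},\qquad
\sigma_p(\lambda)=\inf_{|b|<1}\big\|\sqrt{\eta_b}\big\|^2_{L^p(\lambda)} .
$$
Note that $\sigma^2=\int|I-m|^2d\lambda=\frac12\iint|I-J|^2d\lambda\,d\lambda$, and that $\sigma_p\leq1$. The \emph{circumradius} of a set is the least radius of a closed Euclidean ball containing it.

\begin{lemma}\label{spread}
1. One has $\sigma_2=\sigma$, and $\sigma_p\leq3\sigma^{2/p}$ for $p\geq2$.
\par\noindent
2. If $\Sigma\subseteq\si$ is compact and nonempty, its circumradius $\rho$ is the maximum of $\sigma(\lambda)$ over the probability measures on $\Sigma$. For a maximizing $\lambda$ one has $1-\langle I,m(\lambda)\rangle=\rho^2$ for $\lambda$-almost every $I$.
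\end{lemma}
\begin{proof}
1. We have $\int\eta_b\,d\lambda=(1-\langle m,b\rangle)/\sqrt{1-|b|^2}$. This is at least $\sigma$ by the Cauchy--Schwarz inequality, and it tends to $\sigma$ for $b=rm$, $r\uparrow1$. The function $y=1-\langle I,m\rangle$ takes values in $[0,2]$ and has mean $\sigma^2$, so $\|y\|_{p/2}\leq2\sigma^{4/p}$ for $p\geq2$. For $b=(1-\varepsilon)m$ with $0<\varepsilon\leq1$ we have $\eta_b\leq(\varepsilon+y)/\sqrt\varepsilon$, and we let $\varepsilon$ tend to $\sigma^{4/p}$.

2. Since $\sigma(\lambda)^2\leq\int|I-b|^2d\lambda$ for every $b$, we have $\sigma(\lambda)\leq\rho$. The maximizing measures are those whose barycentre is the point $m$ of the convex hull of $\Sigma$ nearest to $0$. On $\Sigma$ we have $\langle I,m\rangle\geq|m|^2$, hence $|I-m|^2\leq1-|m|^2$. Therefore $\rho^2=1-|m|^2$. As $\langle I,m\rangle$ has mean $|m|^2$, it equals $|m|^2$ almost everywhere.
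\end{proof}

The next two inequalities are dual to each other. The first will give the upper bounds and the second the lower bounds.

\begin{lemma}\label{two}
Let $\lambda$ be a probability measure on $\si$, $1\leq p<\infty$ and $1/p+1/q=1$.
\par\noindent
1. For every $F=\alpha+i\beta\in\cc_n$ one has $\sigma_p(\lambda)|N(F)|\leq\|\alpha+I\beta\|^2_{L^p(\lambda)}$.
\par\noindent
2. If $k\in L^q(\lambda,\rr_n)$ and $\psi=\int(1+iI)k(I)\,d\lambda(I)$, then $|N(\psi)|\leq\sigma_p(\lambda)\|k\|^2_{L^q(\lambda)}$.
\end{lemma}
\begin{proof}
1. Replacing $F$ by $e^{i\theta}F$ multiplies $\alpha+I\beta$ on the left by $\cos\theta+I\sin\theta$, which changes neither side. So we may assume $N(F)=|\alpha|^2-|\beta|^2>0$. By (\ref{form}), $|\alpha+I\beta|^2=|F|^2(1-\langle I,b\rangle)$ for a 1-vector $b$ with $|F|^2|b|\leq2|\alpha||\beta|$. Hence
$$
|F|^4(1-|b|^2)\geq(|\alpha|^2+|\beta|^2)^2-4|\alpha|^2|\beta|^2=N(F)^2 .
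$$
Thus $|b|<1$ and $|\alpha+I\beta|^2\geq N(F)\eta_b(I)$ for all $I$.

2. Let $|b|<1$. Write $b=J\tanh2r$ with $J\in\si$, and put $R=\cosh r-iJ\sinh r$. Then $R^TR=1$, so $R$ preserves $N$, and $R^*R=(1-ib)/\sqrt{1-|b|^2}$. By (\ref{null}) the vector $R(1+iI)k(I)$ is null and its squared norm is $2|k(I)|^2\eta_b(I)$. Choose $\theta$ so that $N(e^{i\theta}R\psi)\geq0$. Then
$$
|N(\psi)|^{1/2}\leq|\re(e^{i\theta}R\psi)|
\leq\int|\re(e^{i\theta}R(1+iI)k)|\,d\lambda=\int|k|\sqrt{\eta_b}\,d\lambda .
$$
It remains to apply H\"older's inequality and take the infimum over $b$.
\end{proof}

Let $\mu$ be a finite positive Borel measure on $\pp U$ and let $\bar\mu$ be its image under $\pr$. By disintegration there is a Borel family of probability measures $\mu_\zeta$ on $\si$ such that
$$
\int_{\pp U\setminus\rr}g\,d\mu=\int_{\Gamma^+}\int_\si g(\zeta_I)\,d\mu_\zeta(I)\,d\bar\mu(\zeta).
$$
We write $m(\zeta)$, $\sigma(\zeta)$, $\sigma_p(\zeta)$ for the quantities attached to $\mu_\zeta$. We denote by $w_t$ the density of the absolutely continuous part of $\bar\mu$ with respect to $\omega_t^+$. The measures $\mu_\zeta$ are determined $\omega_t^+$-almost everywhere on $\{w_t>0\}$, which is all that matters below.

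\begin{definition}
For $t\in D\cap\rr$ and $1\leq p<\infty$ we set
$$
S_p(\mu,t)=\exp\Big(-\int_{\Gamma^+}\Big(\frac1p\log w_t+\frac12\log\sigma_p\Big)d\omega_t^+\Big)\in(0,+\infty].
$$
We say that $\mu$ satisfies the Szeg\H{o} condition if $S_2(\mu,t)<\infty$, that is, if $\log w_t$ and $\log\sigma$ are $\omega_t^+$-integrable.
\end{definition}

\begin{definition}
For a Borel set $E\subseteq\pp U$ and $\zeta\in\Gamma^+$ we set $E_\zeta=\{I\in\si\ |\ \zeta_I\in E\}$, and we denote by $d_E(\zeta)$ its diameter. If $E$ is closed, $\rho_E(\zeta)$ is the circumradius of $E_\zeta$. Both are $0$ when $E_\zeta$ is empty.
\end{definition}

\begin{remark}\label{selection}{\rm
The set $\{d_E>r\}$ is the projection of a Borel set, so $d_E$ coincides almost everywhere with a Borel function \cite[Theorem 21.10]{kechris}. For closed $E$ the function $\rho_E$ is upper semicontinuous and $d_E/2\leq\rho_E\leq d_E$. We will use the Jankov--von Neumann theorem \cite[Theorem 18.1]{kechris} in this form: if $Z$ is a compact metric space and a Borel subset of $\Gamma^+\times Z$ has nonempty sections over almost every $\zeta$, then it contains, almost everywhere, the graph of a Borel map.}
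\end{remark}

\section{Cauchy integral formula on a boundary set and its consequences}

We begin by saying what is meant by a Cauchy formula.

\begin{definition}
A Cauchy kernel for $\mu$ is a function $\Ke:U\times\pp U\to\rr_n$, s-monogenic in the first variable and $\mu$-integrable in the second, such that
\begin{equation}\label{cauchy}
f(x)=\int_{\pp U}\Ke(x,s)f(s)\,d\mu(s)\qquad\hbox{for all }f\in\Al(U),\ x\in U.
\end{equation}
A Borel set $E\subseteq\pp U$ carries a Cauchy formula if some measure concentrated on $E$ has a Cauchy kernel.
\end{definition}

Suppose for the moment that $\Gamma$ is rectifiable, so that arc length $|d\zeta|$ and harmonic measure have the same null sets. Let $\nn$ be the outer unit normal, and let $\varpi$ be the density of the absolutely continuous part of $\bar\mu$ with respect to $|d\zeta|$ on $\Gamma^+$. We have the following:

\begin{theorem}\label{explicit}
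Let $\Gamma$ be rectifiable and let $\mu$ satisfy the Szeg\H{o} condition. There is a bounded holomorphic stem function $H:D\to\cc\setminus\{0\}$ whose nontangential limits satisfy $|H|\leq\varpi\sigma^2$ almost everywhere on $\Gamma^+$. Let $G\subseteq\Gamma^+$ be a Borel set of full length, null for the singular part of $\bar\mu$, on which $\nn$ and $H$ are defined, $\varpi\sigma>0$ and this inequality holds. For $s=\zeta_I$ with $\zeta\in G$, set $c(s)=(1+m(\zeta)I)/\sigma(\zeta)^2$ and
$$
\Ke(x,s)=\frac{1}{\pi\varpi(\zeta)}\,H(x)^{-1}(x^2-2s_0x+|s|^2)^{-1}\big(c(s)\bar s-x\,c(s)\big)H(s)\nn(s).
$$
Set $\Ke(x,s)=0$ for all other $s$. Then $\Ke$ is a Cauchy kernel for $\mu$, bounded on $X\times\pp U$ for every compact set $X\subset U$.
\end{theorem}
\begin{proof}
Put $y=|d\zeta|/d\omega_t^+$. Then $\varpi=w_t/y$ and $\log^+y\leq y\in L^1(\omega_t^+)$. Hence the logarithm of $\chi=\min(1,\varpi\sigma^2)$, extended symmetrically to $\Gamma$, is integrable for harmonic measure. Let $u$ be the harmonic extension of $\frac12\log\chi$. Choose a point $a_j$ inside each hole of $D$, and real numbers $c_j$ such that $u-\sum c_j\log|z-a_j|$ has no conjugate periods. This function is then $\log|H_0|$ for a bounded holomorphic $H_0$, and a small positive multiple of $H_0(z)\overline{H_0(\bar z)}$ is the required $H$.

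As a function of $x$, the kernel is induced by a stem function which is holomorphic on $D$. It is bounded on $X\times\pp U$ because $|c|\leq2/\sigma^2$.

Let $V\in\cc_n$ and $\zeta\in G$. From
$$
(1+mI)(\re V+I\im V)=(1+mI)\re V+(I-m)\im V
$$
and $m^2=-|m|^2$ we obtain
\begin{equation}\label{fibre}
\int_\si c(\zeta_I)(\re V+I\im V)\,d\mu_\zeta(I)=\re V .
\end{equation}
Let $f\in\Al(U)$ have stem function $F$. We apply (\ref{fibre}) to $V=H(\zeta)\nn(\zeta)F(\zeta)$, for which $\re V+I\im V=H(s)\nn(s)f(s)$, and to $\bar\zeta V$. It follows that $x\mapsto\int\Ke(x,\zeta_I)f(\zeta_I)\,d\mu_\zeta(I)$ is induced by
$$
\frac{1}{\pi\varpi(\zeta)H(z)}\,\frac{\re(\bar\zeta V)-z\re V}{(\zeta-z)(\bar\zeta-z)}
=\frac{1}{2\pi\varpi(\zeta)H(z)}\Big(\frac{V}{\zeta-z}+\frac{\overline V}{\bar\zeta-z}\Big).
$$
On $G$ we have $d\bar\mu=\varpi|d\zeta|$, and $d\zeta=i\nn|d\zeta|$. By symmetry, the right hand side of (\ref{cauchy}) is therefore induced by
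$$
\frac1{H(z)}\,\frac1{2\pi i}\int_\Gamma\frac{H(\zeta)F(\zeta)}{\zeta-z}\,d\zeta .
$$
This is $F(z)$, by the complex Cauchy formula for the bounded function $HF$ (see \cite[Chapter 10]{duren}).
\end{proof}

\begin{remark}{\rm
If $\sigma$ is bounded away from zero, the same computation proves (\ref{cauchy}) with $H=1$, although the kernel need not be bounded. For the surface measure of $\pp U\cap M$, where $M\supsetneq\rr$ is a linear subspace of $\rr^{n+1}$, we have $m=0$ and $c=1$, and we find the formula of \cite{gp2}. For $M=L_I$ we have $\varpi=2$, and this is the formula of \cite{cs2}. If moreover $x\in L_I$, the kernel is $\frac1{2\pi}(s-x)^{-1}\nn(s)$, as in \cite{css}.}
\end{remark}

For the converse we need a well known form of the theorem of F. and M. Riesz, whose proof we recall. Here $A(D)$ is the algebra of continuous complex functions on $\overline D$ which are holomorphic in $D$, and $\Gamma$ is oriented as the boundary of $D$.

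\begin{lemma}\label{riesz}
Let $D$ be a circle domain, $Y\subset D$ a compact set, and $\nu$ a complex measure on $\Gamma\cup Y$ which annihilates $A(D)$. Then $\Phi(z)=\int(\zeta-z)^{-1}d\nu(\zeta)$ has bounded $L^1$ means on the circles in $D$ concentric with, and close to, each component of $\Gamma$. It has radial limits almost everywhere, and $\nu|_\Gamma=\frac1{2\pi i}\Phi\,d\zeta$.
\end{lemma}
\begin{proof}
Let $C$ be a component of $\Gamma$, and let $\Delta$ be the open disc of the Riemann sphere bounded by $C$ and disjoint from $D$. Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ is the Cauchy transform of $\nu|_C$. Then $\Phi_2$ is holomorphic near $\overline\Delta$, and $\Phi=0$ on $\Delta$. The Cauchy transform of $\frac1{2\pi i}\Phi_2\,d\zeta|_C$ is $-\Phi_2$ on $\Delta$ and $0$ off $\overline\Delta$. Hence that of $\nu'=\nu|_C-\frac1{2\pi i}\Phi_2\,d\zeta$ is $0$ on $\Delta$ and $\Phi_1$ off $\overline\Delta$. By the F. and M. Riesz theorem for a disc, $\Phi_1$ is of class $H^1$ off $\overline\Delta$ and $\nu'=\frac1{2\pi i}\Phi_1\,d\zeta$.
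\end{proof}

We call a compact set $X=\{z_I\ |\ z\in Y,\ I\in\si\}$ \emph{admissible} if $Y\subset D$ is symmetric and $D\setminus Y$ is connected. Single spheres $u+v\si\subset U$ are admissible, and so are the closed balls concentric with $B$ and contained in it.

\begin{proposition}\label{dual}
Let $1\leq p<\infty$, $1/p+1/q=1$, $k\in L^q(\mu,\rr_n)$ and $t\in D\cap\rr$. Let $X$ be admissible and let $\ell$ be a continuous real linear functional on $C(X,\rr_n)$. Suppose that
$$
\int_{\pp U}\langle k,f\rangle\,d\mu=\ell(f)\qquad\hbox{for all }f\in\Al(U).
$$
1. If $S_p(\mu,t)=\infty$, then $\int\langle k,g\rangle\,d\mu=0$ for every continuous slice function $g$ on $\pp U$, and $\ell(f)=0$ for every s-monogenic function $f$ on $U$.
\par\noindent
2. If $\ell(f)=\langle a,f(t)\rangle$ with $|a|=1$, then $\|k\|_{L^q(\mu)}\geq\gamma S_p(\mu,t)$. The constant $\gamma>0$ depends only on $D$ and $t$, and $\gamma=1$ if $D$ is simply connected.
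\end{proposition}
\begin{proof}
We may assume that $D$ is a circle domain and $t=0$. Let $\xi$ be the $\rr_n$-valued measure on $\pp U\cup X$ which equals $k\mu$ on $\pp U$ and represents $-\ell$ on $X$. Put $I_s=\underline s/|\underline s|$, and $I_s=0$ for real $s$. Let $\nu_0$ be the image of $(1+iI_s)\,d\xi(s)$ under $\pr$, and define a $\cc_n$-valued measure on $\Gamma\cup Y$ by
$$
\nu(Z)=\tfrac12\Big(\nu_0(Z)+\overline{\nu_0(\{\bar z\ |\ z\in Z\})}\Big).
$$
By (\ref{skew}), $\re(\alpha+i\beta,(1+iI)a)=\langle\alpha+I\beta,a\rangle$. Hence, if a continuous stem function $F$ on $\Gamma\cup Y$ induces $f$, then
\begin{equation}\label{pairing}
\int(F,d\nu)=\re\int(F,d\nu_0)=\int\langle f,d\xi\rangle .
\end{equation}
Every $\cc_n$-valued function with components in $A(D)$ can be written as $F_1+iF_2$, where $F_1,F_2$ are stem functions of the same kind. So each component of $\nu$ annihilates $A(D)$, and Lemma \ref{riesz} applies to the Cauchy transform $\Phi$ of $\nu$. By construction $\Phi$ is a stem function on $D\setminus Y$.

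On $\Gamma^+$ we have $\nu=\frac12\psi\bar\mu$, where $\psi(\zeta)=\int(1+iI)k(\zeta_I)\,d\mu_\zeta(I)$. Let $P=d\omega_0/|d\zeta|$, a positive continuous function on $\Gamma$. Comparing densities we get $|N(\Phi)|^{1/2}=2\pi Pw_0|N(\psi)|^{1/2}$. Thus Lemma \ref{two}.2 gives
\begin{equation}\label{key}
|N(\Phi)|^{1/2}\leq2\pi P\,w_0^{1/p}\sigma_p^{1/2}\,\kappa\qquad\hbox{almost everywhere on }\Gamma^+,
\end{equation}
where $\kappa=w_0^{1/q}\|k\|_{L^q(\mu_\zeta)}$ if $q<\infty$, and $\kappa=\|k\|_{L^\infty(\mu)}$ if $q=\infty$. In both cases $\|\kappa\|_{L^q(\omega_0^+)}\leq\|k\|_{L^q(\mu)}$. By Jensen's inequality,
\begin{equation}\label{jensen}
\int\log\kappa\,d\omega_0^+\leq\log\|k\|_{L^q(\mu)} .
\end{equation}

1. Suppose that the holomorphic function $N(\Phi)$ does not vanish identically on the connected set $D\setminus Y$. Near a component of $\Gamma$, the circular means of $\log|N(\Phi)|$ are convex in the logarithm of the radius, hence bounded below. Those of $|N(\Phi)|^{1/2}\leq|\Phi|$ are bounded. Fatou's lemma, applied to the nonnegative function $2|N(\Phi)|^{1/2}-\log|N(\Phi)|$, shows that $\log|N(\Phi)|$ is integrable on $\Gamma$. By (\ref{key}) and (\ref{jensen}) this contradicts $S_p(\mu,0)=\infty$.

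Hence $N(\Phi)\equiv0$. Now $D\setminus Y$ contains a real interval. There $\Phi$ takes values in $\rr_n$, so that $|\Phi|^2=N(\Phi)=0$. Therefore $\Phi\equiv0$ on $D\setminus Y$, and $\nu|_\Gamma=0$. It follows that $\nu|_Y$ annihilates $A(D)$, and by Runge's theorem it annihilates all the holomorphic functions on $D$. Both assertions now follow from (\ref{pairing}).

2. Here we may take $Y=\{0\}$ and $\nu|_Y=-a\delta_0$, so $\Phi(z)-a/z$ is holomorphic on $D$. The function $z^2N(\Phi(z))$ belongs to $H^{1/2}(D)$ and equals $1$ at the origin. The integral of the logarithm of its modulus against $\omega_0$ is therefore nonnegative (see \cite{fisher}). By symmetry, (\ref{key}) and (\ref{jensen}),
$$
0\leq\int_\Gamma\log(2\pi P|\zeta|)\,d\omega_0-\log S_p(\mu,0)+\log\|k\|_{L^q(\mu)} .
$$
This is the assertion, with $\gamma=\exp(-\int\log(2\pi P|\zeta|)\,d\omega_0)$. For the unit disc $2\pi P|\zeta|=1$.
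\end{proof}

\begin{theorem}\label{measures}
For a finite positive Borel measure $\mu$ on $\pp U$ the following are equivalent:
\par\noindent
(a) $\mu$ satisfies the Szeg\H{o} condition;
\par\noindent
(b) $\mu$ has a Cauchy kernel which is bounded on $X\times\pp U$ for every compact $X\subset U$;
\par\noindent
(c) there exist $x\in U$, $a\in\rr_n\setminus\{0\}$, $p\in[1,\infty)$ and $C>0$ such that $|\langle a,f(x)\rangle|\leq C\|f\|_{L^p(\mu)}$ for all $f\in\Al(U)$.
\end{theorem}
\begin{proof}
Theorem \ref{explicit} and Remark \ref{conformal} show that (a) implies (b), and (b) clearly implies (c). Assume (c). Since $\mu$ is finite we may take $p\geq2$. By the Hahn--Banach theorem, the functional $\ell(f)=\langle a,f(x)\rangle$ is represented on $\Al(U)$ by some $k\in L^q(\mu,\rr_n)$. It does not vanish on the constant $a$. Proposition \ref{dual}.1, with $X$ the sphere through $x$, gives $S_p(\mu,t)<\infty$. So $\log w_t$ and $\log\sigma_p$ are integrable, and by Lemma \ref{spread}.1 so is $\log\sigma$.
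\end{proof}

We can now prove the main result.

\begin{theorem}\label{sets}
For a Borel set $E\subseteq\pp U$ the following are equivalent:
\par\noindent
(a) for one, and hence every, $t\in D\cap\rr$,
\begin{equation}\label{logdiam}
\int_{\Gamma^+}\log d_E\,d\omega_t^+>-\infty;
\end{equation}
(b) $E$ carries a Cauchy formula;
\par\noindent
(c) there exist $x\in U$, $a\in\rr_n\setminus\{0\}$ and an $\rr_n$-valued measure $\xi$ concentrated on $E$ such that $\langle a,f(x)\rangle=\int\langle f,d\xi\rangle$ for all $f\in\Al(U)$.
\par\noindent
When they hold, the formula can be chosen to have a kernel as in Theorem \ref{measures}(b), and to use at most two points of each sphere $u+v\si$.
\end{theorem}
\begin{proof}
Assume (a). By Remark \ref{selection} there are Borel maps $I(\zeta)$, $J(\zeta)$ which, almost everywhere, take values in $E_\zeta$ and satisfy $|I(\zeta)-J(\zeta)|\geq d_E(\zeta)/2$. Define $\mu$ by $\bar\mu=\omega_t^+$ and $\mu_\zeta=\frac12(\delta_{I(\zeta)}+\delta_{J(\zeta)})$. It is concentrated on $E$, and it has $w_t=1$ and $\sigma=|I-J|/2\geq d_E/4$. Theorem \ref{measures} gives (b) and the last assertion.

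Taking one component of (\ref{cauchy}) we see that (b) implies (c).

Assume (c), and let $\mu$ be the total variation of $\xi$. It satisfies condition (c) of Theorem \ref{measures} with $p=1$, hence the Szeg\H{o} condition. In particular $w_t>0$ almost everywhere. So for $\omega_t^+$-almost every $\zeta$ the measure $\mu_\zeta$ is concentrated on $E_\zeta$, and $\sigma(\zeta)\leq d_E(\zeta)$. This proves (a).
\end{proof}

When (\ref{logdiam}) fails, the values on $E$ and the values inside $U$ become independent.

\begin{corol}\label{approx}
Let $E\subseteq\pp U$ be closed.
\par\noindent
1. Suppose that (\ref{logdiam}) fails. Let $g$ be a continuous slice function on $\pp U$, $h$ an s-monogenic function on $U$, $X$ an admissible set and $\varepsilon>0$. Then there is $f\in\Al(U)$ with $|f-g|<\varepsilon$ on $E$ and $|f-h|<\varepsilon$ on $X$.
\par\noindent
2. If (\ref{logdiam}) holds and $t\in U\cap\rr$, the slice function $(x-t)^{-1}$ is not a uniform limit on $E$ of functions in $\Al(U)$.
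\end{corol}
\begin{proof}
1. A continuous functional on $C(E\cup X,\rr_n)$ has the form $\int\langle k,\cdot\rangle\,d\mu-\ell$, with $\mu$ concentrated on $E$, $|k|=1$ and $\ell$ supported on $X$. As in the previous proof, $\mu$ cannot satisfy the Szeg\H{o} condition. If the functional annihilates $\Al(U)$, then by Proposition \ref{dual}.1 it annihilates the function equal to $g$ on $E$ and to $h$ on $X$. We conclude by the Hahn--Banach theorem.

2. If $f_j\to(x-t)^{-1}$ uniformly on $E$, the functions $1-(x-t)f_j(x)\in\Al(U)$ tend to $0$ uniformly on $E$ and equal $1$ at $t$. This contradicts (\ref{cauchy}).
\end{proof}

On the ball, $f$ can be taken to be a polynomial $\sum x^ja_j$, since dilation and truncation of the Taylor series show that polynomials are dense in $\Al(B)$.

\section{Cauchy estimates}

For $t\in U\cap\rr$ and a closed set $E\subseteq\pp U$, let $C_p(\mu,t)$ and $C(E,t)$ be the best constants, possibly infinite, in
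$$
|f(t)|\leq C_p(\mu,t)\|f\|_{L^p(\mu)},\qquad |f(t)|\leq C(E,t)\max_E|f|,\qquad f\in\Al(U).
$$
We also set
$$
S(E,t)=\exp\Big(-\frac12\int_{\Gamma^+}\log\rho_E\,d\omega_t^+\Big),
$$
which is finite exactly when (\ref{logdiam}) holds. The constant $\gamma$ is that of Proposition \ref{dual}.

\begin{theorem}\label{estp}
For $1\leq p<\infty$ one has $\gamma S_p(\mu,t)\leq C_p(\mu,t)\leq S_p(\mu,t)$. If $D$ is simply connected, then $C_p(\mu,t)=S_p(\mu,t)$. In particular, in this case
$$
\inf\Big\{\int|f|^2d\mu\ \Big|\ f\in\Al(U),\ |f(t)|=1\Big\}=\exp\int_{\Gamma^+}\log\Big(w_t\sqrt{1-|m|^2}\Big)d\omega_t^+ .
$$
\end{theorem}
\begin{proof}
Let $F$ be the stem function of $f\in\Al(U)$. Since $N(F)\in A(D)$ and $N(F(t))=|f(t)|^2$, subharmonicity and symmetry give
\begin{equation}\label{submean}
\log|f(t)|\leq\frac12\int_{\Gamma^+}\log|N(F)|\,d\omega_t^+ .
\end{equation}
Suppose that $S_p(\mu,t)<\infty$. By Lemma \ref{two}.1 the right hand side is at most
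$$
\log S_p(\mu,t)+\frac1p\int_{\Gamma^+}\log\Big(w_t(\zeta)\int_\si|f(\zeta_I)|^pd\mu_\zeta(I)\Big)d\omega_t^+(\zeta).
$$
By Jensen's inequality the last term is at most $\log\|f\|_{L^p(\mu)}$. This proves the upper bound.

If $C_p(\mu,t)<\infty$, the functional $\langle1,f(t)\rangle$ is represented by some $k$ with $\|k\|_{L^q(\mu)}\leq C_p(\mu,t)$. The lower bound follows from Proposition \ref{dual}.2.
\end{proof}

\begin{theorem}\label{estsup}
For every closed set $E\subseteq\pp U$ one has $\gamma S(E,t)\leq C(E,t)\leq S(E,t)$. If $D$ is simply connected, then $C(E,t)=S(E,t)$.
\end{theorem}
\begin{proof}
Lemma \ref{two}.1 with $p=2$, applied to the maximizing measure of Lemma \ref{spread}.2, gives $\rho_E|N(F)|\leq\max_E|f|^2$ on $\Gamma^+$. The upper bound follows from (\ref{submean}).

If $C(E,t)<\infty$, the functional $\langle1,f(t)\rangle$ is represented by $k\mu$, with $\mu$ concentrated on $E$, $|k|=1$ and $\mu(E)\leq C(E,t)$. We have $\sigma\leq\rho_E$ almost everywhere on $\{w_t>0\}$, and $\int\log w_t\,d\omega_t^+\leq\log\mu(E)$. Proposition \ref{dual}.2 with $p=2$ gives
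$$
\mu(E)^{1/2}\geq\gamma S_2(\mu,t)\geq\gamma\,\mu(E)^{-1/2}S(E,t),
$$
which is the lower bound.
\end{proof}

Let $\|a\|$ be the operator norm of left multiplication by $a\in\rr_n$. By Theorem \ref{estsup}, if $D$ is simply connected then every Cauchy formula carried by $E$ satisfies $\int\|\Ke(t,s)\|\,d\mu(s)\geq S(E,t)$. We show that a single formula attains this bound at all the real points.

We use the factorization theorem of Wiener and Masani \cite{wm} (see also \cite{hl}). It states that if $W$ is a bounded measurable function on the unit circle, whose values are positive definite matrices, and $\log\det W$ is integrable, then there is a unique bounded holomorphic matrix function $A$ on the disc such that $A^*A=W$ almost everywhere on the circle, $\det A$ is outer and $A(0)$ is positive definite.

\begin{theorem}\label{optimal}
Let $D$ be simply connected and let $E\subseteq\pp U$ be a closed set satisfying (\ref{logdiam}). There is a probability measure $\mu$ on $E$ with a Cauchy kernel $\Ke$ such that
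$$
\int_E\|\Ke(t,s)\|\,d\mu(s)=S(E,t)\qquad\hbox{for every }t\in U\cap\rr .
$$
\end{theorem}
\begin{proof}
We may assume $U=B$. By Lemma \ref{spread}.2 and Remark \ref{selection}, we can choose a Borel family $\mu_\zeta$ such that, almost everywhere, $\mu_\zeta$ is concentrated on $E_\zeta$ and $\sigma(\mu_\zeta)=\rho_E(\zeta)$. We take $\bar\mu=d\theta/\pi$. Extend $m$ and $\rho=\rho_E$ to the lower half circle by $m(\bar\zeta)=-m(\zeta)$, $\rho(\bar\zeta)=\rho(\zeta)$, and put $W=1-im$. The eigenvalues of $W$ are $1\pm|m|$, so $\log\det W$ is integrable. Moreover
$$
W(\bar\zeta)=\overline{W(\zeta)},\qquad W^T=1+im=\rho^2W^{-1}.
$$
Let $A$ be the factor of $W$ given by the Wiener--Masani theorem. Let $h$ be the outer function with $|h|=\rho$ and $h(0)>0$, so that $h(t)=S(E,t)^{-2}$ for real $t$.

We use the uniqueness of $A$ three times. First, $\overline{A(\bar z)}$ is again such a factor, so it equals $A(z)$. Second, right multiplication $R_j$ by $e_j$ is unitary and commutes with $W$, so $R_j^{-1}AR_j=A$. Hence $A(z)$ is left multiplication by an element of $\cc_n$, and $A$, $A^{-1}$ are stem functions. Third, $\tilde A=h(A^T)^{-1}$ satisfies $\tilde A^*\tilde A=\rho^2(W^T)^{-1}=W$ on the circle. Its entries are in the Smirnov class and have bounded boundary values, so they are bounded. Its determinant is outer and $\tilde A(0)$ is positive definite. Hence $\tilde A=A$, that is,
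\begin{equation}\label{conf}
A^TA=h .
\end{equation}

For $s=\zeta_I$, $\zeta=e^{i\theta}$, $0<\theta<\pi$, let $g(s)=\re\big[(A(\zeta)^*)^{-1}(1-iI)\big]\in\rr_n$, with $g(s)=0$ where this is not defined. By (\ref{conf}) the matrix $(A^*)^{-1}=\overline A/\overline h$ preserves null vectors. So for $a\in\rr_n$ and $V=(1-iI)a$, formula (\ref{null}) and Lemma \ref{spread}.2 give, for $\mu$-almost every $s$,
\begin{equation}\label{isom}
|g(s)a|^2=\tfrac12|(A^*)^{-1}V|^2=\tfrac12V^*W^{-1}V=\frac{1-\langle I,m\rangle}{\rho^2}\,|a|^2=|a|^2 .
\end{equation}
Let $\Ke(\cdot,s)$ be the s-monogenic function induced by
$$
Q(z,\theta)A(z)^{-1}g(s),\qquad Q(z,\theta)=\frac{1-z^2}{1-2z\cos\theta+z^2}=1+2\sum_{j\geq1}z^j\cos j\theta .
$$
Let $f\in\Al(B)$ have stem function $F$. Since $(1-iI)I=(1-iI)i$, we have $(1-iI)f(\zeta_I)=(1-iI)F(\zeta)$. Therefore
$$
\int_\si g(\zeta_I)f(\zeta_I)\,d\mu_\zeta(I)=\re\big[(A^*)^{-1}WF\big](\zeta)=\re(AF)(\zeta).
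$$
The bounded stem function $AF$ has Taylor coefficients $a_j\in\rr_n$, so $\re(AF)(e^{i\theta})=\sum a_j\cos j\theta$ in $L^2$. Thus $\int_0^\pi Q(z,\theta)\re(AF)(e^{i\theta})\,d\theta/\pi=A(z)F(z)$, and (\ref{cauchy}) follows.

For real $t$, the function $Q(t,\cdot)$ is positive with mean $1$. By (\ref{conf}), the real matrix $A(t)$ is $h(t)^{1/2}$ times an orthogonal one. Hence (\ref{isom}) gives $\|\Ke(t,s)\|=Q(t,\theta)S(E,t)$ almost everywhere, and the statement follows by integration.
\end{proof}

At a nonreal point the best constant is no longer determined by $\rho_E$, as Example \ref{circle} will show. The following bound holds.

\begin{theorem}\label{nonreal}
Let $E\subseteq\pp U$ be a closed set satisfying (\ref{logdiam}). For $\zeta\in\Gamma^+$ set
$$
\Lambda(\zeta)=1-\sqrt{1-\rho_E(\zeta)^2},\qquad\Lambda(\bar\zeta)=1+\sqrt{1-\rho_E(\zeta)^2}.
$$
Then, for all $f\in\Al(U)$, $z\in D^+$ and $J\in\si$,
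$$
|f(z_J)|\leq\sqrt2\,\exp\Big(-\frac12\int_\Gamma\log\Lambda\,d\omega_z\Big)\max_E|f| .
$$
\end{theorem}
\begin{proof}
Let $\max_E|f|\leq1$. Since $\rho_E^2/2\leq\Lambda\leq2$, the function
$$
u(z)=\log|F(z)|^2+\int_\Gamma\log\Lambda\,d\omega_z
$$
is well defined, subharmonic and bounded above on $D$. At a real point $t$ the integral equals $-2\log S(E,t)$, so $u(t)\leq0$ by Theorem \ref{estsup}.

Let $\zeta\in\Gamma^+$ with $E_\zeta\neq\emptyset$. Averaging (\ref{form}) against a maximizing measure on $E_\zeta$, we find
$$
1\geq|F(\zeta)|^2+2\langle\alpha(\zeta),m\beta(\zeta)\rangle\geq(1-|m|)|F(\zeta)|^2=\Lambda(\zeta)|F(\zeta)|^2 .
$$
The resulting inequality is trivial if $E_\zeta=\emptyset$. As $\Lambda$ is upper semicontinuous on $\Gamma^+$, we get $\limsup u\leq0$ at every point of $\Gamma^+$. The remaining boundary points of $D^+$ form the finite set $\Gamma\cap\rr$. So $u\leq0$ on $D^+$ by Lindel\"of's maximum principle. Finally, $|f(z_J)|\leq\sqrt2|F(z)|$.
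\end{proof}

\section{Some examples}

In the first three examples $U$ is the unit ball $B$, and $e^{I\theta}=\cos\theta+I\sin\theta$.

\begin{example}\label{halves}{\rm
Let $E$ be the union of the half circles $\{e^{I_1\theta}\}$ and $\{e^{I_2\theta}\}$, $0\leq\theta\leq\pi$, with $I_1\neq I_2$. Then $\rho_E$ is the constant $\rho=|I_1-I_2|/2$. At every real point the best constant, and the least norm of a Cauchy kernel, is
$$
\sqrt{2/|I_1-I_2|}.
$$
Solving for the stem function on each sphere, and then using the maximum principle, would only give a constant of order $1/|I_1-I_2|$.

The same sets show that the exponential factor in Theorem \ref{nonreal} cannot be lowered by more than $\sqrt2$. Write $I_{1,2}=\sqrt{1-\rho^2}\,J\pm\rho J'$ with $J,J'\in\si$ orthogonal. Let $O$ be an outer function with $|O|^2=1/\Lambda$ on the circle, and let $f$ be induced by
$$
F(z)=O(z)\frac{1+iJ}2+\overline{O(\bar z)}\,\frac{1-iJ}2 .
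$$
Here $\alpha,\beta\in L_J$, so $\langle\alpha,J'\beta\rangle=0$. The vectors $(1\pm iJ)/2$ are orthogonal eigenvectors of $iJ$ with eigenvalues $\pm1$ and squared norm $1/2$. Hence (\ref{form}) gives $|f|=1$ on $E\setminus\{\pm1\}$, while
$$
|f(z_{-J})|=|O(z)|=\exp\Big(-\frac12\int_\Gamma\log\Lambda\,d\omega_z\Big).
$$
To remove the discontinuities at $\pm1$, multiply $f$ on the left by $((1-x^2)/2)^\varepsilon$ and let $\varepsilon\to0$.}
\end{example}

\begin{example}\label{circle}{\rm
The sets $E=\pp B\cap L_I$ and $E=\pp B$ both have $\rho_E=1$ and $\Lambda=1$. For the second, the best constant is $1$ at every point. For the first, take $J\in\si$ orthogonal to $I$ and $f(x)=1-xJ$. Then $|f|=\sqrt2$ on $E$ and $f(rJ)=1+r$. So the constant $\sqrt2$ in Theorem \ref{nonreal} cannot be replaced by a smaller one, and the equality in Theorem \ref{estsup} has no analogue in terms of $\rho_E$ at nonreal points.}
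\end{example}

\begin{example}{\rm
For $\delta>0$ let
$$
E=\{1\}\cup\{e^{I\theta}\ |\ 0<\theta\leq\pi,\ |I-e_1|\leq\exp(-\theta^{-\delta})\}.
$$
This is the closure of an open subset of $\pp B$, and it contains a cap of every nonreal sphere $\cos\theta+\si\sin\theta$. Since two points of a sphere determine the stem function there, each $f\in\Al(B)$ is determined by its restriction to $E$. Nevertheless, by Theorem \ref{sets}, $E$ carries a Cauchy formula if and only if $\delta<1$. For $\delta\geq1$, Corollary \ref{approx} gives polynomials which tend to $0$ uniformly on $E$ and to $1$ locally uniformly in $B$.}
\end{example}

\begin{example}\label{nonsym}{\rm
The axial symmetry of the domain cannot be dropped. The circle $E=\{s\in L_I\ |\ |s-I/2|=1\}$ lies on the boundary of the ball with centre $I/2$ and radius $1$. It meets each sphere $u+v\si$ in at most one point, so all its diameters vanish. Yet the complex Cauchy formula on $L_I$ expresses $f(0)$ as an integral over $E$, for every $f$ which is s-monogenic near the closed ball. Thus the implication from (c) to (a) in Theorem \ref{sets} fails for this domain.}
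\end{example}

\begin{remark}{\rm
Apart from the structure formula, the proofs use only associativity and the identities (\ref{skew}). These hold for the quaternions, with the imaginary quaternions in place of the 1-vectors. So all the results are valid, with the same constants, for slice regular functions of a quaternionic variable.}
\end{remark}

\end{document}
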